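\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Ric}{\mathsf{Ric}}
\DeclareMathOperator{\SU}{\mathsf{SU}}
\DeclareMathOperator{\U}{\mathsf{U}}
\DeclareMathOperator{\Ss}{\mathsf{S}}
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\title[Einstein metrics on C-spaces and the K\"ahler triangle]{Homogeneous Einstein metrics on a family of C-spaces\\ and the K\"ahler triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

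\begin{abstract}
We give an elementary proof of the theorem of Chrysikos and Sakane that the C-space
\[
M_{\ell,m,n}=\SU(\ell+m+n)/\SU(\ell)\times\SU(m)\times\SU(n)
\]
carries an invariant Einstein metric for all positive integers $\ell,m,n$. The space is a torus bundle over a flag manifold, whose invariant K\"ahler metrics form, up to scale, the sides of a triangle. We write the Einstein equation as the vanishing of one complex function on this triangle. A Cauchy--Schwarz inequality shows that the function winds twice around the origin along the boundary, so it has a zero. No computer algebra is used. Cutting the triangle in two, we obtain a second invariant Einstein metric whenever $(\ell,m,n)\neq(1,1,1)$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Introduction}
An Einstein metric is a Riemannian metric $g$ with $\Ric^g=\lambda g$ for a constant $\lambda$. For invariant metrics on a compact homogeneous space $G/H$ this is a finite system of algebraic equations, see \cite[Ch.~7]{Bes}. The system can rarely be solved explicitly when $G/H$ varies in an infinite family, and existence is then usually proved by variational or topological means \cite{WZ,BWZ,Bohm}. The hard step in such proofs is to control the metrics that degenerate.

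\subsection*{Motivation}
The compact simply connected homogeneous complex manifolds, or \emph{C-spaces}, are torus bundles over flag manifolds \cite{Wang}. This note concerns the family
\[
M_{\ell,m,n}=G/H=\SU(N)/\SU(\ell)\times\SU(m)\times\SU(n)\,,\qquad N=\ell+m+n\,,
\]
of principal ${\rm T}^2$-bundles over the flag manifolds $F=G/K=\SU(N)/\Ss(\U(\ell)\times\U(m)\times\U(n))$.

Chrysikos and Sakane \cite[Theorem~1]{CS} proved that each $M_{\ell,m,n}$ has an invariant Einstein metric. They eliminate the metric on the fibre and deform the remaining equations to the Einstein equations of $F$. They then compute a mapping degree from the Jacobians at the four invariant Einstein metrics of $F$. To keep the solutions in a compact set during the deformation, they use two resultants of degree $16$ found by computer.

The result can also be deduced from B\"ohm's theorem on simplicial complexes \cite{Bohm}, in the form \cite[Theorem~B]{BK}. Indeed, the complex of $M_{\ell,m,n}$ consists of three points, just as for the Aloff--Wallach spaces discussed in \cite{BK}. That route depends on the asymptotic analysis of the scalar curvature functional and on the Palais--Smale condition of \cite{BWZ}. Our purpose is to give a proof which needs none of these tools.

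\subsection*{Outline}
An invariant metric on $F$ is described by three positive numbers $x_1,x_2,x_3$, and it is K\"ahler when one of them is the sum of the other two. Up to scale, the K\"ahler metrics form the three open sides of a triangle $\Delta$. We look for a solution only inside $\Delta$. The Einstein equation of $M_{\ell,m,n}$ takes the form $\tau_1=\tau_2=\tau_3$, where the functions $\tau_i$ are continuous on the \emph{closed} triangle, so no compactness estimate is required. On a side of $\Delta$ the contribution of the base is additive, while that of the fibre is strictly subadditive (Lemma~\ref{side}). This fact determines a winding number and gives the following (see Theorem~\ref{main}).

\medskip\noindent
{\bf Theorem 1.} {\it For all positive integers $\ell,m,n$, the C-space $M_{\ell,m,n}$ admits an $\SU(\ell+m+n)$-invariant Einstein metric.}

\medskip
The proof uses only the standard formula for the Ricci tensor of a homogeneous space, and the fact that a continuous map from a triangle to $\C\setminus\{0\}$ has a continuous argument. A few more lines improve the conclusion.

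\medskip\noindent
{\bf Theorem 2.} {\it If $(\ell,m,n)\neq(1,1,1)$, then $M_{\ell,m,n}$ admits two $\SU(\ell+m+n)$-invariant Einstein metrics which are not proportional.}

\medskip
In \cite{CS} a second metric is obtained by means of Gr\"obner bases when two of the parameters agree, and numerically in examples when they are pairwise distinct. We do not claim that the two metrics are non-isometric. For $\ell=m=n$ we also recover by hand the list of solutions in \cite[Theorem~3]{CS}.

Several ingredients come from earlier work. The reduced system of Corollary~\ref{reduced} and the idea of applying a degree to it are due to \cite{CS}; we derive the system anew, without choosing a basis of the fibre. Solving for the fibre metric of a torus bundle in terms of the base metric goes back to Wang and Ziller \cite{WZ}. The triangle $\Delta$ appears in the study of the Ricci flow on $F$ in \cite{GMPSS}. What we add is the inequality on its sides and the resulting direct computation of the degree.

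\subsection*{Structure of the article}
Section~\ref{sec1} recalls the Ricci formula, Section~\ref{sec2} describes the metrics that we use, and Section~\ref{sec3} computes their Ricci tensor. Theorem~1 is proved in Section~\ref{existence}. Section~\ref{more}, which is not needed for Theorem~1, contains the proof of Theorem~2.

\section{Preliminaries}\label{sec1}

Let $G/H$ be a homogeneous space of a compact Lie group, with reductive decomposition $\fr g=\fr h\oplus\fr m$, and let $B_{\fr g}$ be the Killing form. We identify an invariant metric $g$ with an $\Ad(H)$-invariant inner product on $\fr m$. If $\{e_a\}$ is a $g$-orthonormal basis of $\fr m$, then by \cite[Cor.~7.38]{Bes}, for $X\in\fr m$,
\begin{equation}\label{besse}
\Ric^g(X,X)=-\frac12\sum_a\big|[X,e_a]_{\fr m}\big|_g^2-\frac12B_{\fr g}(X,X)+\frac14\sum_{a,b}g\big([e_a,e_b]_{\fr m},X\big)^2 .
\end{equation}

\section{The C-space $\SU(\ell+m+n)/\SU(\ell)\times\SU(m)\times\SU(n)$}\label{sec2}

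Put $(n_1,n_2,n_3)=(\ell,m,n)$. Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. On $\fr g=\fr{su}(N)$ we use the inner product $Q(X,Y)=-\tr XY$, so that $B_{\fr g}=-2NQ$.

\subsection{A reductive decomposition}
Divide $N\times N$ matrices into blocks of sizes $n_1,n_2,n_3$, and let $P_i$ be the orthogonal projection of $\C^N$ onto the $i$-th block of coordinates. The $Q$-orthogonal complement of $\fr h$ is
\[
\fr m=\fr f_0\oplus\fr f_1\oplus\fr f_2\oplus\fr f_3\,.
\]
Here $\fr f_0$ is the plane of traceless matrices $\sqrt{-1}\sum z_iP_i$ with $z_i\in\R$; it is the centre of $\fr k=\fr h\oplus\fr f_0$. The space $\fr f_i$, of dimension $2n_jn_k$, consists of the matrices $X_i(A)$ with $(j,k)$-block $A$, $(k,j)$-block $-A^*$, and all other blocks zero. (In \cite{CS} the labels $1$ and $3$ are interchanged.) Set
\[
JX_i(A):=X_i(\sqrt{-1}A)\,,\qquad Z_i:=\sqrt{-1}\Big(\frac{P_j}{n_j}-\frac{P_k}{n_k}\Big)\in\fr f_0\,.
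\]
Any two of the $Z_i$ form a basis of $\fr f_0$, and
\begin{equation}\label{sumZ}
Z_1+Z_2+Z_3=0\,.
\end{equation}

\begin{lemma}\label{brackets}
Let $Z\in\fr f_0$ and $X,Y\in\fr f_i$. Then\\
1) $[Z,X]=Q(Z_i,Z)\,JX$ and $[X,Y]_{\fr m}=Q(JX,Y)\,Z_i$.\\
2) $\ad X$ maps $\fr f_j$ to $\fr f_k$ and $\fr f_k$ to $\fr f_j$. With respect to $Q$, both maps have squared Hilbert--Schmidt norm $n_iQ(X,X)$.
\end{lemma}

\begin{proof}
1) For $Z=\sqrt{-1}\sum z_iP_i$ we have $[Z,X]=(z_j-z_k)JX$ and $Q(Z_i,Z)=z_j-z_k$. The matrix $[X,Y]$ is block diagonal, so $[X,Y]_{\fr m}\in\fr f_0$. The second formula now follows from $Q([X,Y],Z)=Q([Z,X],Y)$.

2) Let $X=X_i(A)$, so that $Q(X,X)=2\|A\|^2$, where $\|A\|^2=\tr AA^*$. Block multiplication gives $[X_i(A),X_j(C)]=-X_k((AC)^*)$. We obtain a $Q$-orthonormal basis of $\fr f_j$ by taking $C=E/\sqrt2$ and $C=\sqrt{-1}E/\sqrt2$, where $E$ runs over the $n_k\times n_i$ matrix units. So the first map has squared norm $2\sum_E\|AE\|^2=2n_i\|A\|^2$. The second map is minus the transpose of the first.
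\end{proof}

\subsection{Invariant metrics}
The group $H$ preserves each $\fr f_i$ and acts trivially on $\fr f_0$. Hence any $x=(x_1,x_2,x_3)\in\R^3_+$ and any inner product $g_0$ on $\fr f_0$ define an invariant metric
\begin{equation}\label{metric}
g=g_0+x_1Q|_{\fr f_1}+x_2Q|_{\fr f_2}+x_3Q|_{\fr f_3}\,.
\end{equation}
Conjugation by $I-2P_i$ induces an isometry of $g$ fixing the origin. It acts as $+1$ on $\fr f_0\oplus\fr f_i$ and as $-1$ on $\fr f_j\oplus\fr f_k$. Therefore \emph{the four summands of $\fr m$ are mutually orthogonal for $\Ric^g$}, and the Einstein equation can be checked on each of them separately.

\section{The Ricci tensor on $M_{\ell,m,n}$}\label{sec3}

Let $g$ be as in \eqref{metric}, and choose the basis $\{e_a\}$ adapted to the four summands. The vectors $\sqrt{x_i}\,e_a$ with $e_a\in\fr f_i$ then form a $Q$-orthonormal basis of $\fr f_i$.

\subsection{The abelian part}

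\begin{prop}\label{ricab}
For $Z\in\fr f_0$ we have
\[
\Ric^g(Z,Z)=\sum_{i=1}^3g_0(u_i,Z)^2\,,\qquad\text{where}\quad u_i:=\sqrt{\frac{n_jn_k}{2}}\;\frac{Z_i}{x_i}\,.
\]
\end{prop}

\begin{proof}
The map $\ad Z$ vanishes on $\fr k$ and is $g$-skew on $\fr m$. So $\sum_a|[Z,e_a]|_g^2=-B_{\fr g}(Z,Z)$, and the first two terms of \eqref{besse} cancel. In the third term only pairs $e_a,e_b$ from the same $\fr f_i$, $i\geq1$, contribute. By Lemma~\ref{brackets} their contribution is
\[
\frac14\,g_0(Z_i,Z)^2\sum_{e_a,e_b\in\fr f_i}Q(Je_a,e_b)^2=\frac14\,g_0(Z_i,Z)^2\,\frac{2n_jn_k}{x_i^2}\,.\qedhere
\]
\end{proof}

\subsection{The diagonal part}

\begin{prop}\label{ricdiag}
For $X\in\fr f_i$ with $Q(X,X)=1$ we have
\[
\Ric^g(X,X)=\rho_i-\frac{g_0(Z_i,Z_i)}{2x_i}\,,\qquad\text{where}\quad\rho_i:=N+n_i\,\frac{x_i^2-x_j^2-x_k^2}{2x_jx_k}\,.
\]
\end{prop}

\begin{proof}
Put $\kappa=\sum_{e_a\in\fr f_0}Q(Z_i,e_a)^2$, and note that $g([e_a,e_b]_{\fr m},X)=x_iQ([X,e_a],e_b)$. Lemma~\ref{brackets} gives
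\begin{align*}
\sum_a\big|[X,e_a]_{\fr m}\big|_g^2&=x_i\kappa+\frac{g_0(Z_i,Z_i)}{x_i}+n_i\frac{x_k}{x_j}+n_i\frac{x_j}{x_k}\,,\\
\sum_{a,b}g\big([e_a,e_b]_{\fr m},X\big)^2&=x_i\kappa+x_i\kappa+n_i\frac{x_i^2}{x_jx_k}+n_i\frac{x_i^2}{x_jx_k}\,,
\end{align*}
where in both lines the four terms come from $e_a\in\fr f_0,\fr f_i,\fr f_j,\fr f_k$, in this order. Insert these sums and $B_{\fr g}(X,X)=-2N$ into \eqref{besse}. The terms with $\kappa$ cancel.
\end{proof}

\section{Homogeneous Einstein metrics}\label{sec4}

\subsection{Existence of an invariant Einstein metric}\label{existence}
We first solve the equation on $\fr f_0$. For $x\in\R^3\setminus\{0\}$ set
\[
W:=n_1x_1^2+n_2x_2^2+n_3x_3^2\,,\qquad q_i:=\frac{1}{n_jn_k}\Big(1-\frac{n_ix_i^2}{W}\Big)\geq0\,.
\]

\begin{lemma}\label{fibre}
For each $x\in\R^3_+$ there is an inner product $\beta$ on $\fr f_0$, with $\beta(Z_i,Z_i)=2x_i^2q_i$ for all $i$, such that $\Ric^g=\lambda g$ holds on $\fr f_0$ if and only if $\lambda>0$ and $g_0=\lambda\beta$.
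\end{lemma}

\begin{proof}
Let $\nu\in\R^3$ be the unit vector with entries $\nu_i=x_i\sqrt{n_i/W}$. By \eqref{sumZ}, the only linear relation among the $u_i$ is $\sum\nu_iu_i=0$. The orthogonal projections $\varepsilon_i-\nu_i\nu$ of the standard basis vectors $\varepsilon_i$ onto the plane $\nu^\perp$ satisfy the same relation. So $u_i\mapsto\varepsilon_i-\nu_i\nu$ defines an isomorphism $\fr f_0\to\nu^\perp$. Let $\beta$ be the pull-back of the Euclidean product. Then $\beta(u_i,u_i)=1-\nu_i^2$, that is, $\beta(Z_i,Z_i)=2x_i^2q_i$. Moreover $\beta(u_i,Z)$ is the $i$-th coordinate of the image of $Z$, so
\[
\sum_i\beta(u_i,Z)^2=\beta(Z,Z)\,.
\]
By Proposition~\ref{ricab}, the choice $g_0=\lambda\beta$ therefore gives $\Ric^g=\lambda g$ on $\fr f_0$.

Conversely, this equation forces $\lambda>0$ and, after polarization, $\sum_ig_0(u_i,Z)u_i=\lambda Z$ for all $Z$. This says that the inverse of $g_0$ is $\lambda^{-1}\sum u_i\otimes u_i$, which determines $g_0$.
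\end{proof}

For $g_0=\lambda\beta$, Proposition~\ref{ricdiag} turns the Einstein equation on $\fr f_i$ into $\rho_i=\lambda\sigma_i$, where
\begin{equation}\label{sigma}
\sigma_i:=x_i+\frac{\beta(Z_i,Z_i)}{2x_i}=x_i(1+q_i)\,.
\end{equation}
We multiply the three quotients $\rho_i/\sigma_i$ by a common factor and define
\begin{equation}\label{tau}
\tau_i:=2x_1x_2x_3\,\frac{\rho_i}{\sigma_i}=\frac{2Nx_jx_k+n_i(x_i^2-x_j^2-x_k^2)}{1+q_i}\,.
\end{equation}
The last expression is continuous on all of $\R^3\setminus\{0\}$. We have shown:

\begin{corol}\label{reduced}
A point $x\in\R^3_+$ comes from an Einstein metric of the form \eqref{metric} if and only if $\tau_1=\tau_2=\tau_3>0$ at $x$. In this case $g_0$ is determined by $x$.
\end{corol}

Let $\Delta\subset\R^3$ be the closed triangle with vertices
\[
p_1=(0,1,1)\,,\qquad p_2=(1,0,1)\,,\qquad p_3=(1,1,0)\,.
\]
Its points are those with $x_1+x_2+x_3=2$ and $x_i\leq x_j+x_k$ for all $i$. The side $S_i$ joining $p_j$ to $p_k$ is given by $x_i=x_j+x_k$. By \eqref{tau},
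\begin{equation}\label{vertex}
\tau_i>0\quad\text{and}\quad\tau_j=\tau_k=0\qquad\text{at the vertex }p_i\,.
\end{equation}
Every other point of $\Delta$ lies in $\R^3_+$ and satisfies $x_i^2\geq(x_j-x_k)^2$, hence $\rho_i\geq N-n_i>0$. Thus
\begin{equation}\label{positive}
\tau_1,\tau_2,\tau_3>0\qquad\text{on }\Delta\setminus\{p_1,p_2,p_3\}\,.
\end{equation}
The whole existence proof rests on the next observation.

\begin{lemma}\label{side}
If $\tau_j=\tau_k$ at a point of the side $S_i$, then $\tau_i>\tau_j$ at that point.
\end{lemma}

\begin{proof}
By \eqref{vertex} the point is not a vertex. Since $x_i=x_j+x_k$, we have $\rho_i=N+n_i$, $\rho_j=N-n_j$ and $\rho_k=N-n_k$, so that
\[
\rho_i=\rho_j+\rho_k\,.
\]
On the other hand $Z_i=-(Z_j+Z_k)$, and in the norm of $\beta$
\[
\frac{|Z_j|^2}{x_j}+\frac{|Z_k|^2}{x_k}-\frac{|Z_j+Z_k|^2}{x_j+x_k}=\frac{|x_kZ_j-x_jZ_k|^2}{x_jx_k(x_j+x_k)}>0\,,
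\]
because $Z_j,Z_k$ are independent. By \eqref{sigma} this means that
\[
\sigma_i<\sigma_j+\sigma_k\,.
\]
If $t>0$ is the common value of $\rho_j/\sigma_j$ and $\rho_k/\sigma_k$, then $\rho_i=t(\sigma_j+\sigma_k)>t\sigma_i$.
\end{proof}

\begin{theorem}\label{main}
For all positive integers $\ell,m,n$, there is an Einstein metric of the form \eqref{metric} on $M_{\ell,m,n}$, with $x$ in the interior of $\Delta$.
\end{theorem}

\begin{proof}
Let $\omega=e^{2\pi\sqrt{-1}/3}$ and consider the continuous function
\[
\Phi:=\omega\tau_1+\omega^2\tau_2+\omega^3\tau_3\colon\Delta\to\C\,.
\]
For each $i$ we have
\begin{equation}\label{phi}
\omega^{-i}\Phi=\tau_i-\frac{\tau_j+\tau_k}{2}+\frac{\sqrt{-3}}{2}\,(\tau_j-\tau_k)\,.
\end{equation}
So $\Phi$ vanishes exactly where $\tau_1=\tau_2=\tau_3$. By \eqref{phi} and Lemma~\ref{side}, on $S_i$ the function $\omega^{-i}\Phi$ is positive wherever it is real. Hence $\Phi\neq0$ on $S_i$, and the principal argument $\Arg(\omega^{-i}\Phi)\in(-\pi,\pi)$ is continuous there. By \eqref{vertex} it equals $2\pi/3$ at $p_j$ and $-2\pi/3$ at $p_k$. Therefore
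\begin{equation}\label{change}
\text{the argument of $\Phi$ changes by $-4\pi/3$ along $S_i$, from $p_j$ to $p_k$.}
\end{equation}
The total change around the boundary $p_1\to p_2\to p_3\to p_1$ is $-4\pi$. If $\Phi$ had no zero in $\Delta$, it would have a continuous argument on $\Delta$, and the total change would be $0$. So $\Phi$ vanishes at an interior point. By \eqref{positive} and Corollary~\ref{reduced}, this point gives an Einstein metric.
\end{proof}

This completes the proof of Theorem~1.

\subsection{Further invariant Einstein metrics}\label{more}
Theorem~2 follows from the two propositions below.

\subsubsection{Case A}
Suppose that $\ell,m,n$ are not all equal. After permuting the blocks we may assume that $n_1>n_2$.

\begin{prop}\label{two}
If $n_1>n_2$, there is an Einstein metric of the form \eqref{metric} with $x_1>x_2$, and another with $x_1<x_2$.
\end{prop}

\begin{proof}
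The median $\Gamma=\Delta\cap\{x_1=x_2\}$ joins $p_3$ to the midpoint of $S_3$ and cuts $\Delta$ into two triangles. On $\Gamma\setminus\{p_3\}$ we have
\[
\rho_2-\rho_1=\frac{(n_1-n_2)x_3}{2x_1}>0\,,\qquad q_1-q_2=\frac{(n_1-n_2)x_3^2}{n_1n_2W}>0\,.
\]
As $\rho_1>0$, it follows that $\tau_1<\tau_2$, and so $\operatorname{Im}\Phi<0$ there. Also $\Phi(p_3)>0$. Hence $\Phi$ avoids $(-\infty,0]$ on $\Gamma$, as it does on $S_3$. So $\Arg\Phi$ is continuous on $\Gamma\cup S_3$, with the values $2\pi/3$, $-2\pi/3$, $0$ at $p_1,p_2,p_3$, respectively.

The boundary of one half runs from $p_2$ to $p_3$ along $S_1$ and returns inside $\Gamma\cup S_3$. The boundary of the other runs from $p_3$ to $p_1$ along $S_2$ and returns inside $\Gamma\cup S_3$. By \eqref{change}, in both cases the argument of $\Phi$ changes by $-4\pi/3-2\pi/3=-2\pi$. Thus $\Phi$ has a zero in the interior of each half.
\end{proof}

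\subsubsection{Case B}
Suppose that $\ell=m=n$. The following list was found in \cite[Theorem~3]{CS} with the help of Gr\"obner bases. We make no claim about invariant metrics which are not of the form \eqref{metric}.

\begin{prop}\label{equal}
Up to scale, the Einstein metrics of the form \eqref{metric} on $M_{n,n,n}$ are given by $x=(1,1,1)$, $(\alpha,1,1)$, $(1,\alpha,1)$ and $(1,1,\alpha)$, where $\alpha$ is the only real root of
\[
\psi(s)=2n^2(s^2+2)(s-2)+s^3+s^2+8s-4\,.
\]
We have $\alpha=1$ for $n=1$, and $1<\alpha<2$ for $n\geq2$.
\end{prop}

\begin{proof}
Let $\tau_1=\tau_2=\tau_3=\tau>0$ at $x\in\R^3_+$. Multiplying \eqref{tau} by $x_i(1+q_i)$, we see that $x_1,x_2,x_3$ are all roots of the cubic
\[
\Big(2n+\frac{\tau}{nW}\Big)y^3-\Big(W+\tau+\frac{\tau}{n^2}\Big)y+6nx_1x_2x_3\,.
\]
Its three roots have sum zero, so the positive numbers $x_1,x_2,x_3$ cannot be pairwise distinct. By symmetry and scaling we may take $x=(s,1,1)$. At such a point $\tau_2=\tau_3$ and $\tau_1>0$ hold automatically, and $\tau_1=\tau_2$ is equivalent to
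\[
0=(s^2+4)\big(n^2(s^2+2)+s^2+1\big)-(6s-s^2)\big(n^2(s^2+2)+2\big)=(s-1)\psi(s)\,.
\]
Finally, $\psi'(s)=2n^2(3s^2-4s+2)+3s^2+2s+8>0$, while $\psi(1)=6-6n^2$ and $\psi(2)=24$.
\end{proof}

\end{document}
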